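\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf\Large A short proof for the quadratic 8-edge case of\\ the Brown--Erd\H{o}s--S\'os problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $f^{(r)}(n;s,k)$ for the largest size of an $r$-uniform hypergraph on $n$ vertices in which any $k$ edges span more than $s$ vertices. Pikhurko and Sun proved that $n^{-2}f^{(r)}(n;8r-14,8)$ tends to $1/(r^2-r)$ for each $r\ge 4$, and Chao, Huang and Liu later extended this from $8$ to every even number of edges. In both works the lower bound comes from known approximate designs, and the difficulty lies in the upper bound.

We give a one-page elementary proof of the upper bound for $8$ edges and all $r\ge 4$. It splits the hypergraph greedily into parts with four, two or one edges and counts pairs of vertices. The resulting estimate is $f^{(r)}(n;8r-14,8)\le \binom n2/\binom r2+1$ for $n\ge 4r-6$.
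\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element subsets, called \emph{edges}, of a finite set of \emph{vertices}. Brown, Erd\H{o}s and S\'os~\cite{BES} asked for the largest number $f^{(r)}(n;s,k)$ of edges that an $r$-graph on $n$ vertices can have if every $k$ of its edges span more than $s$ vertices. Their estimates show that this function has order $n^2$ when $s=rk-2k+2$, which leads to the quantity
\[
\pi(r,k):=\lim_{n\to\infty}n^{-2}f^{(r)}(n;rk-2k+2,k).
\]
The limit exists by the work of Delcourt and Postle~\cite{DPlimit} for $r=3$ and of Shangguan~\cite{Sh} for $r\ge 4$.

Its value was first found for small $k$. R\"odl's packing theorem~\cite{Ro} gives $\pi(r,2)=1/(r^2-r)$. Glock~\cite{Gl} determined $\pi(3,3)$. Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP} settled $k\in\{3,4\}$ for all $r$, and Glock, Kim, Lichev, Pikhurko and Sun~\cite{GKLPS} settled $k\in\{5,6,7\}$. The subject of this paper is the following theorem on the next case.

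\begin{thm}[Pikhurko and Sun~\cite{PS}]\label{thm:main}
If $r\ge 4$, then $\pi(r,8)=\frac{1}{r^2-r}$.
\end{thm}

The condition on $r$ is necessary: it is also shown in~\cite{PS} that $\pi(3,8)\ge 3/16$. That bound is now known to be sharp, see~\cite{CWZ} and the references there.

For general even $k$, the formula $\pi(r,k)=1/(r^2-r)$ was proved by Letzter and Sgueglia~\cite{LS} for $r$ large in terms of $k$, then by Wang and Zeng~\cite{WZ} for $r\ge 2+\sqrt{3k/2-4}$ (which means $r\ge5$ when $k=8$), and finally by Chao, Huang and Liu~\cite{CHL} for all $r\ge 4$.

The upper bounds in~\cite{PS,WZ,CHL} all begin with a reduction to $r$-graphs without certain small dense subgraphs. After that, the proofs in~\cite{PS,WZ} merge edges into clusters, describe the clusters that can arise, and give fractional weights to pairs of vertices. The proof in~\cite{CHL} instead grows a subgraph from every two edges sharing a pair, until it finds two pairs that lie in no edge. It then studies how these subgraphs overlap, in order to show that an auxiliary graph is a forest.

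We show that Theorem~\ref{thm:main} needs neither the reduction nor any structural analysis. A direct count gives the following bound.

\begin{thm}\label{thm:upper}
If $r\ge 4$ and $n\ge 4r-6$, then
\[
f^{(r)}(n;8r-14,8)\le \binom n2\Big/\binom r2+1 .
\]
\end{thm}

The plan of partitioning the edges and giving each part its own share of the pairs is taken from~\cite{GJKKLP,GKLPS,PS}. Our contribution is the choice of the partition. Instead of merging edges for as long as possible, we greedily cut out parts with exactly $4$, $2$ and $1$ edges. Greedy removal also occurs in the reduction step of~\cite{CHL}, but there the removed edges are few and are discarded. The proof of Theorem~\ref{thm:upper} uses no outside results. For the matching lower bound we quote a known construction, as do~\cite{PS,WZ,CHL}.

\medskip
\noindent\textbf{Organisation.} Section~\ref{se:prelim} fixes the notation and Section~\ref{se:lower} recalls the lower bound. Theorem~\ref{thm:upper} is proved in Section~\ref{se:upper}. That section ends with two remarks, which remove the term $+1$ and replace $8$ by any larger power of two.

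\section{Preliminaries}\label{se:prelim}

We treat an $r$-graph $G$ as a set of edges, so $|G|$ is the number of edges, also called the \emph{size} of $G$. The vertex set is denoted by $V(G)$. A set of edges \emph{spans} the vertices in its union. A \emph{pair} is a set of two vertices, and $\binom X2$ is the set of pairs inside $X$.

As in~\cite{PS}, a \emph{$k$-configuration} is a set of $k$ edges spanning at most $(r-2)k+2$ vertices, and an $r$-graph without one is \emph{$k$-free}. Thus $f^{(r)}(n;8r-14,8)$ is the largest size of an $8$-free $r$-graph on $n$ vertices. Note that any single edge forms a $1$-configuration.

\section{Lower bound}\label{se:lower}

Approximate Steiner systems of large girth were constructed by Glock, Joos, Kim, K\"uhn and Lichev and, independently, by Delcourt and Postle. We need the following case of their theorem.

\begin{thm}[\cite{GJKKL,DPmatch}]\label{thm:girth}
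Fix integers $r\ge 3$ and $g\ge 2$. As $n\to\infty$, there are $r$-graphs with $n$ vertices and $(1-o(1))\binom n2/\binom r2$ edges that are $k$-free for every $k$ with $2\le k\le g$.
\end{thm}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Taking $g=8$ in Theorem~\ref{thm:girth} gives $f^{(r)}(n;8r-14,8)\ge (1-o(1))\,n^2/(r^2-r)$.
\end{proof}

\section{Proof of the upper bound}\label{se:upper}

Let $r\ge 4$ and let $G$ be an $8$-free $r$-graph on $n\ge 4r-6$ vertices. We assume that $|G|$ is even, which will cost at most one edge. We first partition $G$ so that each part meets few parts of the same or smaller size. Then we give every part $\binom r2$ pairs per edge, using no pair twice.

\subsection{Partitioning the edges}

Put $G_4:=G$. Remove $4$-configurations from $G_4$ one at a time until none is left, and let $G_2$ be the set of remaining edges. In the same way, remove $2$-configurations from $G_2$ until none is left, and let $G_1$ be what remains. The removed configurations and the single edges of $G_1$ form a partition $\cP$ of $G$, whose members we call \emph{parts}. For each $m\in\{1,2,4\}$,
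\begin{equation}\label{eq:free}
\text{$G_m$ is the union of the parts of size at most $m$, and $G_m$ is $2m$-free.}
\end{equation}
Moreover, $|G_2|$ is even, since it differs from $|G|$ by a multiple of $4$.

For every part $F$, fix a set $U(F)\subseteq V(G)$ that contains all edges of $F$ and satisfies
\[
|U(F)|=(r-2)|F|+2 .
\]
To get such a set, take the vertices spanned by $F$ and add arbitrary vertices if necessary, which is possible as $n\ge 4r-6$. Define
\[
\cN(F):=\bigl\{H\in\cP\setminus\{F\}:\ |H|\le |F|\ \text{ and }\ |U(H)\cap U(F)|\ge 2\bigr\}.
\]
The next lemma rests on the standard fact that edge-disjoint configurations glued along pairs form a configuration (compare~\cite[Lemma~5.1]{GKLPS}).

\begin{lemma}\label{lm:few}
For every part $F$, the sizes of the parts in $\cN(F)$ sum to less than $|F|$.
\end{lemma}

\begin{proof}
Let $m:=|F|$ and suppose that the sum is at least $m$. List $\cN(F)$ as $H_1,H_2,\dots$ in non-increasing order of size, and take the least $j$ with $|H_1|+\dots+|H_j|\ge m$. All sizes are powers of two, so $|H_j|$ divides $m$ and each of $|H_1|,\dots,|H_{j-1}|$. Hence $|H_1|+\dots+|H_j|=m$.

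Each $U(H_i)$ has at most $(r-2)|H_i|$ vertices outside $U(F)$. So the $2m$ edges of $F\cup H_1\cup\dots\cup H_j$ span at most
\[
|U(F)|+(r-2)m=(r-2)\cdot 2m+2
\]
vertices. They all lie in $G_m$, contradicting~\eqref{eq:free}.
\end{proof}

\subsection{Assigning pairs}

To a part $F$ we assign the set of pairs
\[
Q(F):=\binom{U(F)}{2}\setminus\bigcup_{H\in\cN(F)}\binom{U(H)}{2}.
\]
These sets are pairwise disjoint. Indeed, let $F$ and $H$ be distinct parts with $|H|\le |F|$. If a pair lies inside both $U(F)$ and $U(H)$, then $H\in\cN(F)$, so this pair is not in $Q(F)$.

\begin{lemma}\label{lm:count}
Every part $F$ satisfies $|Q(F)|\ge \binom r2|F|$.
\end{lemma}

\begin{proof}
In each of the three cases, Lemma~\ref{lm:few} describes $\cN(F)$.

\medskip
\noindent\textbf{Case 1.} $|F|=1$.

Here $\cN(F)$ is empty, so $|Q(F)|=\binom r2$.

\medskip
\noindent\textbf{Case 2.} $|F|=2$.

Here $\cN(F)$ is empty or consists of one part $\{e\}$. Such an edge $e$ cannot lie inside $U(F)$. Otherwise, take an edge of $G_2$ not in $F\cup\{e\}$, which exists as $|G_2|$ is even. Together with $F\cup\{e\}$, it gives four edges of $G_2$ on at most $(2r-2)+r\le 4r-6$ vertices, contradicting~\eqref{eq:free}. Thus $e$, if present, has at most $r-1$ vertices in $U(F)$, and
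\[
|Q(F)|\ge \binom{2r-2}{2}-\binom{r-1}{2}=2\binom r2+\frac{(r-4)(r-1)}{2}\ge 2\binom r2 .
\]

\noindent\textbf{Case 3.} $|F|=4$.

Here $\cN(F)$ consists either of at most three parts of size $1$, or of one part of size $2$ and at most one of size $1$. As $\binom{2r-2}{2}\ge 2\binom r2$, in both situations at most $\binom{2r-2}{2}+\binom r2$ pairs are removed from $\binom{U(F)}2$. Hence
\[
|Q(F)|\ge \binom{4r-6}{2}-\binom{2r-2}{2}-\binom r2=4\binom r2+\frac{(r-4)(7r-9)}{2}\ge 4\binom r2 .\qedhere
\]
\end{proof}

For $r=4$, the three counts are $6$, $15-3=12$ and $45-15-6=24$.

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} and of the upper bound in Theorem~\ref{thm:main}]
Take any $8$-free $r$-graph on $n\ge 4r-6$ vertices, and delete at most one edge to obtain an $r$-graph $G$ of even size. By Lemma~\ref{lm:count} and the disjointness of the sets $Q(F)$,
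\[
\binom r2|G|=\sum_{F\in\cP}\binom r2|F|\le\sum_{F\in\cP}|Q(F)|\le\binom n2 .
\]
This proves Theorem~\ref{thm:upper}. Dividing by $n^2$ and using Section~\ref{se:lower}, we see that the limit $\pi(r,8)$ exists and equals $1/(r^2-r)$.
\end{proof}

The two remarks below are not needed for Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Remark 1.} The term $+1$ in Theorem~\ref{thm:upper} can be dropped. The parity of $|G|$ served only to find a fourth edge of $G_2$ in Case~2, so the proof applies to any $8$-free $G$ unless $|G_2|=3$. In that event $|G|=4a+3$, where $a$ is the number of parts of size~$4$. By Lemma~\ref{lm:few}, the sets $U(F)$ of two such parts never share a pair. The inequalities in Case~3 give $\binom{4r-6}{2}\ge 7\binom r2$. Since $n\ge 4r-6$, we again obtain
\[
\binom n2\ge \max\{a,1\}\binom{4r-6}{2}\ge (4a+3)\binom r2=\binom r2|G| .
\]
Delcourt and Postle~\cite[Theorem~1.6]{DPgirth} showed that, for all large $n$ with $(r-1)\mid(n-1)$ and $\binom r2\mid\binom n2$, there is an $8$-free $r$-graph on $n$ vertices covering every pair exactly once. For these $n$ and $r\ge4$, it follows that $f^{(r)}(n;8r-14,8)=\binom n2/\binom r2$.

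\medskip
\noindent\textbf{Remark 2.} Let $k\ge 8$ be a power of two, $r\ge 4$ and $n\ge (r-2)k/2+2$. Then the same argument gives $f^{(r)}(n;rk-2k+2,k)\le\binom n2/\binom r2+1$. One removes configurations of sizes $k/2,k/4,\dots,2$ in turn. Lemma~\ref{lm:few} and Cases 1--3 are unchanged, so only parts $F$ of size $m\ge 8$ remain to be checked. Put $p(i):=\binom{(r-2)i+2}{2}$, and note that $p(i)/i$ increases for $i\ge1$. The parts in $\cN(F)$ have size at most $m/2$ each and less than $m$ in total, so they remove at most $2p(m/2)$ pairs. As $\binom r2\le\frac32(r-2)^2$, we get
\[
|Q(F)|\ge p(m)-2p(m/2)=\frac{(r-2)^2m^2}{4}-1\ge 2(r-2)^2m-1\ge\binom r2 m .
\]
The method relies on halving $k$ repeatedly, and it does not recover the theorem of~\cite{CHL} for general even $k$.

\begin{thebibliography}{99}

\bibitem{BES} W.~G. Brown, P.~Erd\H{o}s and V.~T. S\'os, Some extremal problems on $r$-graphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 53--63.

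\bibitem{CWZ} C.~Camelo, Y.~Wang and X.~Zhao, The $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even $k$, arXiv:2612.44353.

\bibitem{CHL} T.-W. Chao, X.~Huang and H.~Liu, Asymptotics of the Brown--Erd\H{o}s--S\'os problem at integer exponents, arXiv:2609.38115.

\bibitem{DPmatch} M.~Delcourt and L.~Postle, Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings, arXiv:2204.08981.

\bibitem{DPlimit} M.~Delcourt and L.~Postle, The limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os exists for all $k\ge2$, \emph{Proc. Amer. Math. Soc.} \textbf{152} (2024), 1881--1891.

\bibitem{DPgirth} M.~Delcourt and L.~Postle, Proof of the High Girth Existence Conjecture via refined absorption, arXiv:2402.17856.

\bibitem{Gl} S.~Glock, Triple systems with no three triples spanning at most five points, \emph{Bull. Lond. Math. Soc.} \textbf{51} (2019), 230--236.

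\bibitem{GJKKL} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn and L.~Lichev, Conflict-free hypergraph matchings, \emph{J. Lond. Math. Soc.} \textbf{109} (2024), e12899.

\bibitem{GJKKLP} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, L.~Lichev and O.~Pikhurko, On the $(6,4)$-problem of Brown, Erd\H{o}s, and S\'os, \emph{Proc. Amer. Math. Soc. Ser. B} \textbf{11} (2024), 173--186.

\bibitem{GKLPS} S.~Glock, J.~Kim, L.~Lichev, O.~Pikhurko and S.~Sun, On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for $k=5,6,7$, arXiv:2403.04474.

\bibitem{LS} S.~Letzter and A.~Sgueglia, On a problem of Brown, Erd\H{o}s and S\'os, arXiv:2312.03856.

\bibitem{PS} O.~Pikhurko and S.~Sun, On the quadratic 8-edge case of the Brown--Erd\H{o}s--S\'os problem, arXiv:2506.01739.

\bibitem{Ro} V.~R\"odl, On a packing and covering problem, \emph{European J. Combin.} \textbf{6} (1985), 69--78.

\bibitem{Sh} C.~Shangguan, Degenerate Tur\'an densities of sparse hypergraphs II: a solution to the Brown--Erd\H{o}s--S\'os problem for every uniformity, \emph{SIAM J. Discrete Math.} \textbf{37} (2023), 1920--1929.

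\bibitem{WZ} Y.~Wang and J.~Zeng, On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even integers $k$, arXiv:2603.19345.

\end{thebibliography}

\end{document}
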